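\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Ok}{\mathcal O_k}
\newcommand{\p}{\mathfrak p}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{thmx}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Non-existence of large $n$-optimal sets]{A short proof of the non-existence of large $n$-optimal sets in number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $k\neq\Q$ be a number field. Fr\k{a}czyk and Szumowicz proved that a sufficiently large finite set of integers of $k$ cannot be almost uniformly distributed modulo all powers of all prime ideals. This settled a question of Bhargava on simultaneous $\p$-orderings. We give a short proof of their theorem. A pigeonhole argument takes the place of linear forms in logarithms, and Lagrange interpolation of one trigonometric sum takes the place of the theory of energy minimizing measures.
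\end{abstract}

\maketitle

\section{Introduction}

\subsection{Equidistribution modulo prime powers}
Fix a number field $k$ and denote its ring of integers by $\Ok$. A finite set $S\subset\Ok$ is \textbf{almost uniformly distributed} modulo an ideal $I$ if the numbers of elements of $S$ in any two residue classes modulo $I$ differ by at most one.

\begin{definition}
A set of $n+1$ elements of $\Ok$ is \textbf{$n$-optimal} if it is almost uniformly distributed modulo $\p^l$ for all non-zero prime ideals $\p$ and all $l\geq1$.
\end{definition}

Any $n+1$ consecutive integers form an $n$-optimal subset of $\Z$. Our purpose is to give a short proof of the main theorem of \cite{FS}, according to which no other number field behaves in this way.

\begin{thmx}[Fr\k{a}czyk--Szumowicz]\label{t-main}
For every number field $k\neq\Q$ there exists $n_0$ such that $\Ok$ contains no $n$-optimal set with $n\geq n_0$.
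\end{thmx}

The case $k=\Q(\sqrt{-1})$ is due to Volkov and Petrov \cite{VP}. Byszewski, Fr\k{a}czyk and Szumowicz \cite{BFS} extended it to all imaginary quadratic fields. As far as we know, the only earlier proof for arbitrary $k$ is the one in \cite{FS}, which is surveyed in \cite{Sz}.

\subsection{$\p$-orderings and integer valued polynomials}
A sequence $a_0,a_1,\ldots$ in $\Ok$ is a \textbf{simultaneous $\p$-ordering} if, for every $n$ and every $\p$, the $\p$-adic valuation of $\prod_{m<n}(x-a_m)$ attains its minimum over $\Ok$ at $x=a_n$. Bhargava \cite{Bh} asked when such sequences exist. Wood \cite{Wo} ruled them out in imaginary quadratic fields, and Adam and Cahen \cite{AC} in all but finitely many real quadratic fields. The first $n+1$ terms of such a sequence form an $n$-optimal set \cite{BFS}.

A set $E\subset\Ok$ is \textbf{$n$-universal} if every polynomial over $k$ of degree at most $n$ which maps $E$ into $\Ok$ maps all of $\Ok$ into $\Ok$. By \cite{BFS}, such a set has at least $n+1$ elements, those with exactly $n+1$ elements are the $n$-optimal sets, and one with $n+2$ elements always exists. Thus Theorem \ref{t-main} has the following consequence, recorded in \cite{FS}.

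\begin{corollary}
If $k\neq\Q$, then $\Ok$ has no simultaneous $\p$-ordering, and for large $n$ its smallest $n$-universal sets have $n+2$ elements.
\end{corollary}

\subsection{Outline of the proof}
Put $N=[k:\Q]$. We keep the overall plan of \cite{VP,BFS,FS}: an $n$-optimal set $S$ is first enclosed in a region of volume $O(n)$, and then tested against primes of norm comparable to $n$. Both steps are carried out differently.

The enclosure (Theorem \ref{t-box}) is essentially \cite[Theorem 3.1]{FS}. As in that paper, we compare the bound $\prod_{y\in S\setminus\{a\}}|N_{k/\Q}(y-a)|\leq (Cn)^n$ for $a\in S$ with a count of the points which are close in norm to several reference points at once. Fr\k{a}czyk and Szumowicz use two reference points. This leads to unit equations, which they treat with the Baker--W\"ustholz inequality and a Tauberian theorem. We use $2N$ reference points, chosen to realize the diameter of $S$ in every complex embedding. The count then reduces to sorting $S$ into a bounded number of boxes. The rounding of exponents which defines the boxes is a standard device in Diophantine approximation, going back to Mahler (see \cite[Chapter 6]{BG}).

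For the second step, \cite{FS} passes to a limit measure, shows that it minimizes a logarithmic energy, proves a regularity theorem for the minimizers, and concludes by a discrepancy argument. We need none of this. We look only at the Fourier transform $F$ of the distribution of the rescaled traces of the elements of $S$. Equidistribution modulo one prime element near $(n/j)^{1/N}$ forces $F$ to nearly vanish at $j^{1/N}$. For $N\geq2$ these points are too dense for a function with bounded frequencies and $F(0)=1$. The same principle shows that there is no bounded measurable Steinhaus set in the plane. The Fourier approach to that problem is due to Beck \cite{Be}, and the version which counts zeros along a line is explained by Kolountzakis \cite{Ko}.

The proof quotes three classical results: Dirichlet's unit theorem, Mertens' estimate \eqref{e-mertens}, and Hecke's equidistribution of primes (Theorem \ref{t-hecke}), which is also an input in \cite{FS}. No result of \cite{FS} or \cite{BFS} is assumed in it. We do not reprove the theorems of \cite{FS} on unit equations and on energy minimizers.

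\subsection{Notation}
The letter $\sigma$ runs over all $N$ embeddings $k\to\CC$, and $\p$ over the non-zero prime ideals of $\Ok$. For $x\in k$ put $\|x\|=\prod_\sigma|\sigma(x)|$ and $\Tr(x)=\sum_\sigma\sigma(x)$. Note that $\|x\|\geq1$ for non-zero $x\in\Ok$. We write $\|\p\|=|\Ok/\p|$. A \textbf{prime element} is a generator of a non-zero prime ideal. Constants implied by $O(\cdot)$ depend only on $k$.

\subsection{Structure of the paper}
Section \ref{s-count} contains the pigeonhole argument, which applies to arbitrary finite subsets of $\Ok$. Section \ref{s-geometry} derives the enclosure from it, and Section \ref{s-nonexistence} proves Theorem \ref{t-main}. The Appendix recalls how Theorem \ref{t-hecke} follows from the prime number theorem for Hecke characters.

\section{A counting argument}\label{s-count}

For a finite set $S\subset\Ok$ with at least two elements put
$$D_\sigma=\max_{x,y\in S}|\sigma(x-y)|,\qquad D=\prod_\sigma D_\sigma .$$
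The goal of this section is to show that if $D$ is large, then so are the norms of many differences.

\begin{proposition}\label{p-count}
Let $L=(32N^3)^N$ and let $S\subset\Ok$ be a finite set with $|S|>2N$. There exist a subset $A\subset S$ with $|A|=2N$ and an ordering $y_1,y_2,\ldots$ of $S\setminus A$ such that
$$\prod_{a\in A}\|y_m-a\|\geq 2^{-N}D^{1/2}\,(m/L)^{2N-1/2}\qquad\text{for } L<m\leq |S|-2N .$$
\end{proposition}

We start with a standard observation.

\begin{lemma}\label{l-packing}
Let $E\subset\Ok$ and $X>0$. If $\|x-y\|\leq X$ for all $x,y\in E$, then $|E|\leq2^N\max\{1,X\}$.
\end{lemma}

\begin{proof}
Let $q=\lfloor X^{1/N}\rfloor+1$. Non-zero elements $z$ of $q\Ok$ satisfy $\|z\|\geq q^N>X$, so $E$ injects into $\Ok/q\Ok$. Hence $|E|\leq q^N\leq 2^N\max\{1,X\}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p-count}]
Choose $A\subset S$ with exactly $2N$ elements so that, for every $\sigma$, the maximum $D_\sigma$ is attained by a pair of points of $A$. For $y\in S\setminus A$ define
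$$u_\sigma(y)=\frac{\min_{a\in A}|\sigma(y-a)|}{D_\sigma}\in(0,1],\qquad u(y)=\prod_\sigma u_\sigma(y)\in(0,1].$$
For each $\sigma$, one of the $2N$ distances $|\sigma(y-a)|$ is at least $D_\sigma/2$ by the triangle inequality, and the others are at least $D_\sigma u_\sigma(y)$. Therefore
\begin{equation}\label{e-triangle}
\prod_{a\in A}\|y-a\|\geq2^{-N}D^{2N}u(y)^{2N-1}.
\end{equation}

We claim that for every $U>0$
\begin{equation}\label{e-sublevel}
|\{y\in S\setminus A: u(y)\leq U\}|\leq L\max\bigl\{1,\;D\,U^{1-\frac1{4N}}\bigr\}.
\end{equation}
Put $K=4N^2$ and let $u(y)\leq U$. As all $u_\sigma(y)$ lie in $(0,1]$, we can write $u_\sigma(y)=u(y)^{s_\sigma}$ with $s_\sigma\geq0$ and $\sum_\sigma s_\sigma=1$. Since $\sum_\sigma\lfloor Ks_\sigma\rfloor\geq K-N$, there are integers $0\leq e_\sigma\leq Ks_\sigma$ with $\sum_\sigma e_\sigma=K-N$. If $a_\sigma\in A$ attains the minimum in the definition of $u_\sigma(y)$, then
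$$|\sigma(y-a_\sigma)|=D_\sigma u(y)^{s_\sigma}\leq D_\sigma u(y)^{e_\sigma/K}\leq D_\sigma U^{e_\sigma/K}.$$
Call the family $(a_\sigma,e_\sigma)_\sigma$ the type of $y$. There are at most $(2NK)^N$ types, and two points $y,y'$ of the same type satisfy
$$\|y-y'\|\leq\prod_\sigma 2D_\sigma U^{e_\sigma/K}=2^ND\,U^{1-\frac1{4N}}.$$
By Lemma \ref{l-packing}, at most $4^N\max\{1,DU^{1-\frac1{4N}}\}$ points have any given type. This proves \eqref{e-sublevel}, because $4^N(2NK)^N=L$.

Now order $S\setminus A$ so that $u(y_1)\leq u(y_2)\leq\cdots$. For $m>L$, inequality \eqref{e-sublevel} with $U=u(y_m)$ gives $u(y_m)^{1-\frac1{4N}}\geq m/(LD)$. Since $u(y_m)\leq1$ and $2N-1\leq(1-\frac1{4N})(2N-\frac12)$, it follows that
$$u(y_m)^{2N-1}\geq\Bigl(\frac m{LD}\Bigr)^{2N-1/2}.$$
Substituting this into \eqref{e-triangle} finishes the proof.
\end{proof}

\section{The size of $n$-optimal sets}\label{s-geometry}

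In this section we prove the following.

\begin{theorem}\label{t-box}
There is a constant $B>0$, depending only on $k$, such that for all sufficiently large $n$ and every $n$-optimal set $S\subset\Ok$ there is a unit $\eta\in\Ok^\times$ with
$$|\sigma(\eta(x-y))|\leq Bn^{1/N}\qquad\text{for all }x,y\in S\text{ and all }\sigma .$$
\end{theorem}

\subsection{Products of differences}
Mertens' estimate for the field $k$ (see \cite{Ro}) states that for $X\geq1$
\begin{equation}\label{e-mertens}
\sum_{\|\p\|\leq X}\frac{\log\|\p\|}{\|\p\|}=\log X+O(1).
\end{equation}
It gives a direct proof of the next bound, which also appears in \cite[Lemma 3.3]{FS}.

\begin{lemma}\label{l-product}
There is a constant $C$, depending only on $k$, such that for every $n\geq1$, every $n$-optimal set $S$ and every $a\in S$ we have $\prod_{y\in S\setminus\{a\}}\|y-a\|\leq(Cn)^n$.
\end{lemma}

\begin{proof}
Let $r(\p^l)$ be the number of $y\in S\setminus\{a\}$ congruent to $a$ modulo $\p^l$. The class of $a$ contains $r(\p^l)+1$ points of $S$, so every class contains at least $r(\p^l)$ points of $S\setminus\{a\}$. Hence $r(\p^l)\leq n/\|\p\|^l$, and in particular $r(\p^l)=0$ when $\|\p\|>n$. Factoring the ideals $(y-a)\Ok$, we obtain
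$$\sum_{y\in S\setminus\{a\}}\log\|y-a\|=\sum_\p\sum_{l\geq1}r(\p^l)\log\|\p\|\leq n\sum_{\|\p\|\leq n}\sum_{l\geq1}\frac{\log\|\p\|}{\|\p\|^l}.$$
The terms with $l\geq2$ contribute $O(1)$ to the last double sum, so \eqref{e-mertens} bounds the right-hand side by $n(\log n+O(1))$.
\end{proof}

\subsection{Proof of Theorem \ref{t-box}}
\begin{proof}
Take $A$ and $y_1,y_2,\ldots$ from Proposition \ref{p-count}. The number of indices $m>L$ is $n'=n+1-2N-L$, which is positive for large $n$. The product of these indices is at least $n'!\geq(n'/e)^{n'}$. Multiply the bounds of Lemma \ref{l-product} over $a\in A$ and keep only the factors $\|y_m-a\|$ with $m>L$. The discarded factors are at least $1$, so
$$(Cn)^{2Nn}\geq\prod_{m>L}\prod_{a\in A}\|y_m-a\|\geq\Bigl(2^{-N}D^{1/2}\Bigl(\frac{n'}{eL}\Bigr)^{2N-1/2}\Bigr)^{n'}.$$
Since $n'=n-O(1)$, we have $(Cn)^{n/n'}=O(n)$. Taking $n'$-th roots yields $D^{1/2}n^{2N-1/2}=O(n^{2N})$, that is, $D=O(n)$.

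By Dirichlet's unit theorem, the vectors $(\log|\sigma(\eta)|)_\sigma$ with $\eta\in\Ok^\times$ form a lattice of full rank in the space of real vectors $(z_\sigma)_\sigma$ satisfying $z_{\bar\sigma}=z_\sigma$ and $\sum_\sigma z_\sigma=0$. The vector $(\frac1N\log D-\log D_\sigma)_\sigma$ belongs to this space, so it is within $O(1)$ of the lattice. Hence some unit $\eta$ satisfies $|\sigma(\eta)|D_\sigma=O(D^{1/N})=O(n^{1/N})$ for all $\sigma$.
\end{proof}

\section{Non-existence of large $n$-optimal sets}\label{s-nonexistence}

Throughout this section we suppose that $\Ok$ contains an $n$-optimal set $S_n$ for infinitely many $n$. All limits are taken along these $n$. Translations by elements of $\Ok$ and multiplications by units permute the residue classes modulo every ideal, so they preserve $n$-optimality. By Theorem \ref{t-box}, we may therefore assume that
\begin{equation}\label{e-normalized}
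|\sigma(x)|\leq Bn^{1/N}\qquad\text{for all }x\in S_n\text{ and all }\sigma .
\end{equation}
For $t\in\R$ define
$$F_n(t)=\frac1{n+1}\sum_{x\in S_n}\cos\Bigl(2\pi t\,\frac{\Tr(x)}{n^{1/N}}\Bigr).$$

\subsection{Character sums and almost uniform distribution}
We need prime elements all of whose conjugates are close to a given real number.

\begin{theorem}[Hecke \cite{He}, Mitsui \cite{Mi}]\label{t-hecke}
For every $\varepsilon>0$ and every real $T\geq T_0(k,\varepsilon)$ there is a prime element $\varpi\in\Ok$ with $|\sigma(\varpi)-T|<\varepsilon T$ for all $\sigma$.
\end{theorem}

This is a special case of the prime number theorem for convex regions in $k\otimes_\Q\R$; see \cite[\S1.2]{Ka} for a modern statement, or the Appendix.

\begin{lemma}\label{l-zeros}
For every fixed integer $j\geq1$ we have $F_n(j^{1/N})\to0$.
\end{lemma}

\begin{proof}
Put $T=(n/j)^{1/N}$. By Theorem \ref{t-hecke}, we can choose prime elements $\varpi=\varpi_n$ with $\sigma(\varpi)=(1+o(1))T$ for all $\sigma$. Then $j\|\varpi\|=n+o(n)$, and \eqref{e-normalized} gives
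\begin{equation}\label{e-trace}
\Tr(x/\varpi)=\Tr(x)/T+o(1)\qquad\text{uniformly for }x\in S_n .
\end{equation}
The formula $\chi(x)=e^{2\pi i\Tr(x/\varpi)}$ defines an additive character of $\Ok/\varpi\Ok$. It is non-trivial for large $n$, because $\Tr(1/\varpi)=(N+o(1))/T$ lies strictly between $0$ and $1$.

Let $c(\alpha)$ be the number of elements of $S_n$ in the class $\alpha\in\Ok/\varpi\Ok$. The integers $c(\alpha)-j$ differ from each other by at most one, so they are all non-negative or all non-positive. Since $\sum_\alpha\chi(\alpha)=0$, we get
$$\Bigl|\sum_{x\in S_n}\chi(x)\Bigr|=\Bigl|\sum_\alpha(c(\alpha)-j)\chi(\alpha)\Bigr|\leq\sum_\alpha|c(\alpha)-j|=\bigl|\,n+1-j\|\varpi\|\,\bigr|=o(n).$$
By \eqref{e-trace}, the real part of $\sum_{x\in S_n}\chi(x)$ equals $(n+1)F_n(j^{1/N})+o(n)$. The lemma follows.
\end{proof}

\subsection{Proof of the main theorem}
\begin{proof}[Proof of Theorem \ref{t-main}]
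We show that the sets $S_n$ cannot exist if $N\geq2$. Put $M=2\pi NB$ and $t_j=j^{1/N}$. Because $N\geq2$, we can fix an integer $J$ so large that
$$\frac{M^J\,t_1\cdots t_J}{J!}=\frac{M^J}{(J!)^{1-1/N}}\leq\frac12 .$$
Lagrange's interpolation formula with remainder, for the nodes $t_1,\ldots,t_J$, provides $\xi_n\in[0,t_J]$ such that
$$1=F_n(0)=\sum_{j=1}^JF_n(t_j)\prod_{l\neq j}\frac{t_l}{t_l-t_j}+(-1)^J\,\frac{F_n^{(J)}(\xi_n)}{J!}\,t_1\cdots t_J .$$
The nodes do not depend on $n$, so the sum over $j$ tends to $0$ by Lemma \ref{l-zeros}. By \eqref{e-normalized}, we have $|F_n^{(J)}|\leq M^J$ on $\R$, so the last term is at most $\frac12$ in absolute value. For large $n$ this is a contradiction.
\end{proof}

\begin{remark}
The hypothesis $k\neq\Q$ enters only in the choice of $J$. For $k=\Q$ and $S_n=\{0,\ldots,n\}$ the functions $F_n$ converge to $\sin(2\pi t)/(2\pi t)$, which does vanish at every $t_j=j$.
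\end{remark}

\section{Appendix: prime elements near the real line}

For completeness we recall the standard deduction of Theorem \ref{t-hecke} from the prime number theorem for Hecke characters. A similar deduction is made in the appendix of \cite{FS}.

Let $V=k\otimes_\Q\R$, extend each $\sigma$ linearly to $V$, and view $\R_{>0}\subset V^\times$ as subgroups of the idele group $\mathbb A^\times$. The group
$$G=\mathbb A^\times\Big/\Bigl(k^\times\cdot\R_{>0}\cdot\prod_\p\mathcal O_{k_\p}^\times\Bigr)$$
is compact. Write $[\p]\in G$ for the class of a uniformizer at $\p$. The prime number theorem for Hecke characters (\cite{He}, \cite[Chapter 5]{IK}) says that, for a character $\psi$ of $G$, the sum $\sum_{\|\p\|\leq X}\psi([\p])\log\|\p\|$ is $X+o(X)$ if $\psi=1$ and $o(X)$ otherwise.

Fix a small $\delta>0$. By Weyl's criterion, the classes $[\p]$ with $T^N<\|\p\|\leq(1+\delta)T^N$, weighted by $\log\|\p\|$, equidistribute in $G$ as $T\to\infty$. The map $V^\times\to G$ is open. So for large $T$ one of these classes is the image of $v^{-1}$ for some $v\in V^\times$ with $|\sigma(v)-1|<\delta$ for all $\sigma$. This means that $\p$ has a generator $\varpi$ which equals $\tau v$ in $V$ for some $\tau>0$. Taking norms gives $\tau=(1+O(\delta))T$. Thus $\sigma(\varpi)=(1+O(\delta))T$ for all $\sigma$, which is Theorem \ref{t-hecke} once $\delta$ is small in terms of $\varepsilon$.

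\end{document}
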